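\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Int}{\operatorname{Int}}

\title[A Short Solution of Problem 19]{A Short Solution of Problem 19 on Integer-Valued Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ma's theorem that the ring of integer-valued
polynomials on a one-dimensional Noetherian local domain can fail to be flat,
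which settled Problem 19 of Cahen, Fontana, Frisch, and Glaz. For
\(D=\Z_{(2)}[\sqrt{17}]\), the maps \(a\mapsto aX(X-1)/2\) and
\(h\mapsto h(2)-h(0)\) exhibit the maximal ideal of \(D\) as a direct summand
of \(\Int(D)\). This ideal is not principal, so \(\Int(D)\) is neither flat
nor free.
\end{abstract}

\maketitle

\section{Introduction}

For a domain \(D\) with field of fractions \(K\), the integer-valued
polynomials on \(D\) form the \(D\)-algebra
\[
  \Int(D)=\{h\in K[X] : h(D)\subseteq D\}.
\]
Problem 19 in the list of Cahen, Fontana, Frisch, and Glaz \cite{CFFG} asks
whether the \(D\)-module \(\Int(D)\) is always flat, and whether it is always
free.

Freeness holds over Dedekind domains \cite[Remark II.3.7]{CC}, and local
freeness holds over a class that includes the Krull domains
\cite[Theorem 1.2]{Elliott}. In general both answers are negative, as Ma
\cite{Ma} showed with an argument found by the automated reasoning system
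Rethlas. This note gives a simpler proof of that result.

\begin{theorem}[Ma]\label{thm:main}
For some one-dimensional Noetherian local domain \(D\), the \(D\)-module
\(\Int(D)\) is not flat, and therefore not free.
\end{theorem}

We take the quadratic order
\[
  D=\Z_{(2)}[\sqrt{17}]
\]
and show that its maximal ideal \(M\) is a direct summand of \(\Int(D)\).

The proof in \cite{Ma} has three parts. It builds a domain \(D\) inside a
semilocal PID \(T\), proves it Noetherian by Eakin's theorem, and computes
the conductor and the inverse of the maximal ideal. It then uses two
valuations to show that a certain polynomial is not a \(T\)-linear combination
of elements of \(\Int(D)\). Finally, it applies a flatness criterion of Elliott
\cite[Proposition 2.13]{Elliott}. A splitting makes the criterion, the
conductor, the inverse ideal, and the analysis of linear combinations
unnecessary. What is left to check is the identity \(M^2=2M\) and the
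congruence \(h(2)\equiv h(0)\pmod M\) for \(h\in\Int(D)\). The latter follows
from one norm computation.

Several ingredients come from earlier work. Our ring is an arithmetic analogue
of Ma's: each has residue field \(\F_2\) and two branches, that is, two maximal
ideals in its integral closure. Evaluation at a point very close to \(0\) on
one branch is the main device of \cite{Ma}, and is used again in
\cite[Theorem 3.4]{JLSWXY}. Analogues of \(X(X-1)/2\) were proposed as
obstructions to flatness in \cite[Section 2]{Elliott}, and one serves that
purpose in \cite{Ma}. The congruence is an instance of a known phenomenon: when
there are several branches, integer-valued polynomials fail to separate nearby
points modulo the maximal ideal; see Gilmer, Heinzer, and Lantz \cite{GHL} and
\cite[Chapter V]{CC}. We prove it directly. The splitting is, to our
knowledge, new.

\section{Two Facts on Flat Modules}

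We need only the following textbook properties of flatness.
\begin{enumerate}
\item[(F1)] A direct summand of a flat module is flat.
\item[(F2)] A finitely generated flat module over a local ring is free
            \cite[Theorem 7.10]{Matsumura}.
\end{enumerate}

\section{The Quadratic Order}

Let \(A=\Z_{(2)}\) be the ring of rational numbers with odd denominator, and
put
\[
  D=A\oplus A\sqrt{17},\qquad w=1+\sqrt{17},\qquad M=2D+wD.
\]
The field of fractions of \(D\) is \(K=\Q(\sqrt{17})=D[1/2]\). The norm
\(N(a+b\sqrt{17})=a^2-17b^2\) is multiplicative and maps \(D\) into \(A\).

\begin{lemma}\label{lem:domain}
The ring \(D\) and the ideal \(M\) have the following properties.
\begin{enumerate}
\item \(D/M\cong\F_2\) and \(M=\{x\in D : N(x)\in 2A\}\).
\item \(D\) is Noetherian, one-dimensional, and local with maximal ideal \(M\).
\item \(M^2=2M\), and \(M\) is not flat over \(D\).
\end{enumerate}
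\end{lemma}

\begin{proof}
The map \(a+b\sqrt{17}\mapsto (a-b)\bmod 2A\) is a ring homomorphism from
\(D\) onto \(\F_2\). Its kernel is \(M\), since \(a+b\sqrt{17}=(a-b)+bw\). As
\(a^2-17b^2\equiv a-b\pmod{2A}\), we obtain (1).

Being a finite extension of the discrete valuation ring \(A\), the domain
\(D\) is Noetherian of dimension one. An element of \(D\setminus M\) divides
its norm, which is a unit by (1), so it is itself a unit. This gives (2).

From \(w^2=2w+16\) we get \(M^2=(4,2w,w^2)=(4,2w)=2M\). If \(M\) were flat, it
would be free by (F2). A nonzero free ideal has rank one, so \(M=xD\) for some
\(x\neq 0\). Cancelling \(x\) in \(xM=M^2=2xD\) would give \(M=2D\). But
\(w\notin 2D\).
\end{proof}

\section{A Congruence for Integer-Valued Polynomials}

\begin{proposition}\label{prop:congruence}
Every \(h\in\Int(D)\) satisfies \(h(2)-h(0)\in M\).
\end{proposition}

\begin{proof}
The congruence \(17b^2\equiv 1\pmod{2^k}\) has an integer solution for each
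\(k\ge 3\). Indeed, \(b=1\) works for \(k=3\), and if \(b\) works for \(k\),
then \(b\) or \(b+2^{k-1}\) works for \(k+1\), because \(b\) is odd and so
\(17(b+2^{k-1})^2\equiv 17b^2+2^k\pmod{2^{k+1}}\).

Choose \(n\ge 1\) with \(2^nh\in D[X]\), take a solution \(b\) for \(k=2n+1\),
and put
\[
  u=1+b\sqrt{17}.
\]
Let \(c\in\{0,2\}\). In both cases \(u-c=\pm1+b\sqrt{17}\) has norm
\(1-17b^2\). Since \(2^nh\in D[X]\), the element \(u-c\) divides
\(2^n(h(u)-h(c))\) in \(D\). Taking norms gives
\[
  2^{2n}N\bigl(h(u)-h(c)\bigr)\in(1-17b^2)A\subseteq 2^{2n+1}A.
\]
Thus \(h(u)-h(c)\), which lies in \(D\) because \(h\) is integer-valued, has
norm in \(2A\). It belongs to \(M\) by Lemma~\ref{lem:domain}(1). Hence
\(h(2)\equiv h(u)\equiv h(0)\pmod M\).
\end{proof}

\section{The Splitting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:domain}(2), the domain \(D=\Z_{(2)}[\sqrt{17}]\) is of the
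required kind. Consider the \(D\)-linear maps
\begin{align*}
  \sigma&\colon M\longrightarrow\Int(D), & \sigma(a)&=a\,\frac{X(X-1)}{2},\\
  \rho&\colon\Int(D)\longrightarrow M, & \rho(h)&=h(2)-h(0).
\end{align*}
To see that \(\sigma\) takes values in \(\Int(D)\), let \(a\in M\) and
\(x\in D\). Then \(x(x-1)\in M\) because \(D/M\cong\F_2\), so
\(ax(x-1)\in M^2=2M\subseteq 2D\). The map \(\rho\) takes values in \(M\) by
Proposition~\ref{prop:congruence}.

Since \(\rho(\sigma(a))=a\) for all \(a\in M\), the module \(M\) is isomorphic
to a direct summand of \(\Int(D)\). By Lemma~\ref{lem:domain}(3), \(M\) is not
flat. By (F1), \(\Int(D)\) is not flat, and in particular it is not free.
\end{proof}

\begin{corollary}[Ma]
The answer to each of the two questions in \cite[Problem 19]{CFFG} is no.
\end{corollary}

\begin{remark}
The splitting also works in characteristic \(2\), for the domain
\(D'=\F_2+mT\) of \cite{Ma}. Here \(m=t(t+1)\), and \(T\) consists of the
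elements of \(\F_2(t)\) with no pole at \(0\) or \(1\). Given
\(h\in\Int(D')\), choose a power \(q\) of \(2\) with \(m^qh\in T[X]\), and put
\(u=mt^q\), so that \(u-m=m(t+1)^q\). Then \(h(u)-h(0)\) vanishes at \(t=0\)
and \(h(u)-h(m)\) vanishes at \(t=1\). Both lie in \(D'\), hence in \(mT\), and
so \(h(m)-h(0)\in mT\). We therefore have maps \(mT\to\Int(D')\to mT\) given by
\(a\mapsto a(X^2+X)/m\) and \(h\mapsto h(m)-h(0)\). Their composite is
multiplication by the unit \(1+m\), so the maximal ideal \(mT\) is again a
direct summand.
\end{remark}

\section{Use of AI}

The argument and the text of this note were produced by Claude, an AI system
made by Anthropic, working from \cite{Ma}. They have not been checked by a
human reader or by a proof assistant.

\end{document}
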